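\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\qed{{\hfill $\Box$ \bigskip}}
\def\pf{\noindent{\bf Proof.} }
\def\BB{{\cal B}}
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\K{{\bf K}}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf A short proof of the Green function estimates for
non-symmetric diffusions with measure-valued drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp two-sided estimates of Kim and Song for the Green function of a non-symmetric diffusion with measure-valued drift in a bounded Lipschitz domain, and we deduce their 3G theorem.

The proof uses interior estimates and the strong Markov property, and does not pass through the boundary Harnack principle. Its main step is a three-term inequality for the probability of crossing an annulus. This inequality is the same for inward and outward crossings, so it treats both variables of the Green function at once.
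\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}:
Primary: 60J45; Secondary: 60J60, 31B25, 35J08.

\medskip

\noindent{\bf Keywords and phrases:}
Green function, non-symmetric diffusion, measure-valued drift, Lipschitz domain, hitting probability, Ancona's inequality, 3G theorem

\section{Introduction}

This paper gives a new proof of the Green function estimates obtained by Kim and Song in \cite{KS3} for diffusions with formal generator $L+\mu\cdot\nabla$. We begin with their setting. The dimension is $d\ge3$.

\begin{defn}
A signed Radon measure $\nu$ on $\R^d$ is in the Kato class $\K_{d,1}$ if
$$
\lim_{r\downarrow0}\,\sup_{x\in\R^d}\int_{|x-y|\le r}|x-y|^{1-d}\,|\nu|(dy)=0 .
$$
A function $f$ is in $\K_{d,1}$ if this holds with $|f(y)|\,dy$ in place of $|\nu|(dy)$.
\end{defn}

Let $\mu=(\mu^1,\dots,\mu^d)$ have components in $\K_{d,1}$. Let $L$ be one of the operators $\frac12\sum\partial_i(a_{ij}\partial_j)$ and $\frac12\sum a_{ij}\partial_i\partial_j$, where the matrix $(a_{ij})$ is $C^1$, uniformly elliptic and possibly non-symmetric. We write $X$ for the corresponding diffusion with drift $\mu$. It is a strong Markov process with continuous paths, constructed by Bass and Chen \cite{BC} (see also Section 6 of \cite{KS1} and Section 1 of \cite{KS2}).

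Theorem 2.12 of \cite{KS3} says that the Green function of $X$ in a bounded Lipschitz domain $D$ satisfies
\begin{equation}\label{e:intro}
G_D(x,y)\asymp\frac{g_1(x)\,g_2(y)}{g_1(A)\,g_2(A)}\,|x-y|^{2-d}.
\end{equation}
Here $g_1$ and $g_2$ are truncations of $G_D(\cdot,z_0)$ and $G_D(z_0,\cdot)$ for a fixed $z_0\in D$, and $A$ is an interior point at the scale of the pair $(x,y)$. For Brownian motion this is due to Bogdan \cite{Bo}; see also Hansen \cite{H}. The proof in \cite{KS3} has three stages. It starts from the scale invariant boundary Harnack principle of \cite{KS1}. It then derives an exterior version of that principle, because $G_D(x,\cdot)$ is not harmonic for $X$. Finally it adapts the case analysis of \cite{Bo,H}.

Several methods are now available for the first stage. One is the box method of Bass and Burdzy \cite{BB}, developed in \cite{Ai,LS,Ch}. The shortest that we know is due to De Silva and Savin \cite{DS}, who combine an iteration for sign-changing solutions with a separately proved Carleson estimate. Hara \cite{Ha} has recently given an axiomatic treatment along these lines. Any of these methods, once adapted to $X$, still leaves the other two stages to be done.

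In this paper one argument replaces all three stages. Let $\pi(s,t)$ be the largest probability with which the killed process, started on a sphere of radius $s$, reaches the concentric sphere of radius $t$. Let $h(s,t)$ be the probability of going from an interior point at scale $s$ to an interior ball at scale $t$. A crossing path stays near $\partial D$ in the first dyadic shell, or does so in the last one, or visits the interior at both ends. This gives
\begin{equation}\label{e:idea}
\pi(s,t)\le\delta\,\pi(s',t)+\delta\,\pi(s,t')+c(\delta)\,h(s,t),
\end{equation}
where $s',t'$ are the neighboring dyadic radii and $\delta$ is as small as we wish. Absorbing the first two terms yields $\pi\le c\,h$. Since $\pi$ is submultiplicative and $h$ is supermultiplicative up to a constant, hitting probabilities factor at interior points, and (\ref{e:intro}) follows by algebra. We need no separate Carleson estimate, no dual process, no boundary continuity of $G_D$ and no exterior condition on $D$.

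Several ideas used here are not new. The factorization in Proposition \ref{p:anc} is a form of Ancona's inequality \cite{An}; see \cite{Go} for a proof for random walks by decomposing paths. The boundary layer estimate in Lemma \ref{l:layer} is standard \cite{BB,Ai}, and playing it against a Harnack constant is the mechanism of \cite{BB} and of Step 1 in \cite{DS}. Comparing all crossings of an annulus with those that are well placed at both ends is in the spirit of Kesten's separation arguments in percolation \cite{Ke}. Our contribution is the two-ended inequality (\ref{e:idea}) and the direct route from it to (\ref{e:intro}), which we have not seen elsewhere.

Section 2 lists the results that we quote and translates the Green function into hitting probabilities. Section 3 proves the crossing estimate. Section 4 proves (\ref{e:intro}) in full generality (Theorem \ref{t:main}) and the 3G theorem. We do not revisit the Schr\"odinger-type operators studied in the later sections of \cite{KS3}.

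We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum. Constants $c,c_1,c_2,\dots$ are positive and may vary from line to line. They may depend on $X$, on $D$ and on explicitly fixed parameters such as $k$, $z_0$ and $C_1$, but not on variable points or radii. The notation $f\asymp g$ means $c^{-1}g\le f\le c\,g$.

\section{Green functions and hitting probabilities}

This section contains only interior estimates. For an open set $U$, put $\tau_U:=\inf\{t\ge0:X_t\notin U\}$ and let $X^U$ be $X$ killed at time $\tau_U$. If $U$ is a bounded domain, $X^U$ has a continuous, strictly positive transition density (Theorem 2.4 in \cite{KS1}), whose integral over time is the Green function $G_U$. Thus $G_U>0$, and $G_U$ increases with $U$. A nonnegative Borel function $f$ is harmonic in $U$ if $f(x)=\E_x[f(X_{\tau_W})]$ whenever $x\in W$ and $W$ is a bounded open set with $\overline W\subset U$.

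We use four facts from \cite{KS,KS1}, in the form in which they are recalled at the start of Section 2 of \cite{KS3}.

\begin{thm}\label{t:known}
There is $r_1>0$ such that the following hold for all bounded domains $U$, all $z\in\R^d$ and all $r\in(0,r_1]$.
\begin{description}
\item{(1)} (Lemma 2.5 in \cite{KS1}) $G_U(x,y)\le c\,|x-y|^{2-d}$ for $x,y\in U$, where $c$ depends on $U$ only through an upper bound for its diameter.
\item{(2)} (Theorem 3.7 in \cite{KS1}) $G_{B(z,r)}(x,y)\ge c\,|x-y|^{2-d}$ for $x,y\in\overline{B(z,2r/3)}$.
\item{(3)} (Theorem 2.9 in \cite{KS1}) If $V\subset U$ is open and $T$ is the first time that $X$ enters $V$, then $G_U(x,y)=\E_x[G_U(X_T,y);\,T<\tau_U]$ for $x\in U$ and $y\in V$.
\item{(4)} (Corollary 5.8 in \cite{KS}) If $f$ is positive and harmonic in $B(z,r)$, then $f(x)\le c\,f(y)$ for $x,y\in B(z,r/2)$.
\end{description}
\end{thm}

From now on $D$ is a bounded Lipschitz domain, $R$ is its diameter, and $\rho(x):={\rm dist}(x,\partial D)$. We call $x,x'\in D$ {\it $k$-close} if $|x-x'|\le k\,(\rho(x)\wedge\rho(x'))$. We need two elementary properties of $D$, the interior corkscrew and Harnack chain conditions (see \cite{JK}).

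\begin{description}
\item{(D1)} There is $\kappa\in(0,1)$ such that, for all $w\in D$ and $r\in(0,R]$, some point $A_r(w)\in D$ satisfies $|A_r(w)-w|\le r$ and $\rho(A_r(w))\ge\kappa r$.
\item{(D2)} For $k\ge1$ and $\eta\in(0,1)$ there is $N$ such that any two $k$-close points are the ends of a sequence $x_0,\dots,x_N$ in $D$ with $|x_{j+1}-x_j|<\eta\rho(x_j)$ for all $j<N$.
\end{description}

We fix the points $A_r(w)$, taking $A_r(w)=w$ when $r\le\rho(w)$. We also fix $\eta:=\frac1{12}(1\wedge\frac{r_1}R)$. The ball $B(y,12\eta\rho(y))$ lies in $D$ and has radius at most $r_1$, so Theorem \ref{t:known} (1) and (2) give
\begin{equation}\label{e:near}
G_D(x,y)\asymp|x-y|^{2-d}\qquad\mbox{if }|x-y|\le8\eta\rho(y).
\end{equation}

For $F\subset D$ let $T_F:=\inf\{t\ge0:X^D_t\in F\}$. Thus $T_F<\infty$ means that $X$ reaches $F$ before leaving $D$. Define
$$
B_y:=B(y,\eta\rho(y)),\qquad H(x,y):=\P_x(T_{B_y}<\infty),\qquad x,y\in D.
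$$
If $F$ is open or closed and $\overline F\subset D$, the strong Markov property gives
\begin{equation}\label{e:markov}
H(x,y)\ge\P_x(T_F<\infty)\,\inf_{u\in\overline F}H(u,y).
\end{equation}

\begin{lemma}\label{l:GH}
For distinct $x,y\in D$,
$$
G_D(x,y)\asymp H(x,y)\,\big(|x-y|\wedge\rho(y)\big)^{2-d}.
$$
\end{lemma}

\pf If $x\in B_y$, then $H(x,y)=1$ and this is (\ref{e:near}). If $x\notin B_y$, then $|x-y|\wedge\rho(y)\asymp\rho(y)$. The process enters $B_y$ through $\partial B_y$, where $G_D(\cdot,y)\asymp\rho(y)^{2-d}$ by (\ref{e:near}). Now apply Theorem \ref{t:known} (3) with $U=D$ and $V=B_y$. \qed

\begin{lemma}\label{l:H}
\begin{description}
\item{(1)} Let $k\ge1$. If $x$ and $x'$ are $k$-close, then $H(x,y)\asymp H(x',y)$ and $H(y,x)\asymp H(y,x')$ for all $y\in D$. In particular, $H(x,x')\asymp1$.
\item{(2)} $H(x,z)H(z,y)\le c\,H(x,y)$ for all $x,y,z\in D$.
\end{description}
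\end{lemma}

\pf We first show that $H(x,y)\asymp H(x',y)$. By (D2) we may assume $|x-x'|<\eta\rho(x)$. If $B(x,2\eta\rho(x))$ misses $B_y$, then $H(\cdot,y)$ is positive and harmonic in this ball, and Theorem \ref{t:known} (4) applies. Otherwise $|x-y|\le2\eta\rho(x)+\eta\rho(y)$. Together with $\rho(x)\le\rho(y)+|x-y|$ this gives $\rho(x)\le2\rho(y)$, so $x$ and $x'$ lie within $7\eta\rho(y)$ of $y$. Then $H(x,y)\asymp1\asymp H(x',y)$ by (\ref{e:near}) and Lemma \ref{l:GH}.

Every point of $\overline{B_z}$ is $1$-close to $z$, so (2) follows from (\ref{e:markov}) with $F=B_z$. Finally, if $x$ and $x'$ are $k$-close, then $H(x,x')\asymp H(x',x')=1$, and (2) gives $H(y,x)\le c\,H(y,x')$. Exchanging $x$ and $x'$ completes the proof of (1). \qed

\section{Crossing estimates for annuli}

In this section we prove the one boundary estimate on which everything rests. As a preparation, we show that $X$ is unlikely to travel far inside a thin boundary layer.

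\begin{lemma}\label{l:layer}
For every $\delta>0$ there is $\eps\in(0,\kappa)$ such that, for all $r\in(0,R]$, the layer $F:=\{u\in D:\rho(u)<\eps r\}$ satisfies
$$
\P_z(\tau_{B(z,r/2)}<\tau_F)\le\delta,\qquad z\in D.
$$
\end{lemma}

\pf Let $n\ge R/r_1$ be an integer, and put $\eps:=\kappa/(8n)$ and $b:=r/(4n)$, so that $\eps r=\kappa b/2$. Given $u\in F$, let $A:=A_b(u)$, $U:=B(u,2b)$ and $V:=B(A,\kappa b/2)$. Then $\overline V\subset U$ and $V\cap F=\emptyset$. If $T$ is the first time that the unkilled process $X$ enters $V$, Theorem \ref{t:known} (1)--(3) give
$$
c_1b^{2-d}\le G_U(u,A)\le c_2\,(\kappa b/2)^{2-d}\,\P_u(T<\tau_U).
$$
Since $\tau_F\le T$, we get $\P_u(\tau_{B(u,2b)}<\tau_F)\le1-p$, where $p\in(0,1)$ does not depend on $n$, $r$ or $u$.

To leave $B(z,r/2)$ from $z$, the process must make $n$ successive displacements of size $2b$. By the strong Markov property, it does so before $\tau_F$ with probability at most $(1-p)^n$. Choose $n$ so that this is at most $\delta$. \qed

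For $w\in D$ put $S_r(w):=D\cap\partial B(w,r)$ and, with $\sup\emptyset:=0$,
$$
\pi_w(s,t):=\sup_{z\in S_s(w)}\P_z(T_{S_t(w)}<\infty).
$$
Both $s\le t$ and $s>t$ are allowed in the next result.

\begin{prop}\label{p:cross}
For all $w\in D$ and $s,t\in[\eta\rho(w),R]$,
$$
\pi_w(s,t)\le c\,H\big(A_s(w),A_t(w)\big).
$$
\end{prop}

\pf We fix $w$ and drop it from the notation. All radii below lie in $I:=[\eta\rho(w),R]$. Put $h(s,t):=H(A_s,A_t)$. If $r/r'\in[\frac14,4]$, then $A_r$ and $A_{r'}$ are $(5/\kappa)$-close. So by Lemma \ref{l:H} there is $\lambda\ge1$, independent of $w$, such that changing one argument of $h$ by a factor of at most $4$ changes $h$ by a factor of at most $\lambda$. As $h(s,s)=1$, the function $h$ is bounded away from zero on $I\times I$, and
$$
\Theta:=\sup_{s,t\in I}\frac{\pi(s,t)}{h(s,t)}<\infty .
$$
We must bound $\Theta$ independently of $w$. If $s/t\in[\frac14,4]$, then $\pi(s,t)\le1\le\lambda h(s,t)$.

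Take $\eps$ from Lemma \ref{l:layer} with $\delta:=1/(4\lambda)$, and define the compact sets
$$
K_r:=\{u\in D:\ |u-w|\le2r,\ \rho(u)\ge\eps r\}.
$$
Let $z\in S_r$ and $r'\in\{r/2,2r\}$. A path of $X^D$ from $z$ that reaches $S_{r'}$ before $K_r$ leaves $B(z,r/2)$ while still in the layer $\{\rho<\eps r\}$. Hence
\begin{equation}\label{e:shallow}
\P_z(T_{S_{r'}}<T_{K_r})\le\delta .
\end{equation}
Also, every point of $K_r$ is $(3/\eps)$-close to $A_r$. So (\ref{e:markov}) and Lemma \ref{l:H} give $c_1\ge1$, independent of $w$, such that for all $s,r\in I$ and $u\in K_s$,
\begin{equation}\label{e:deep}
\P_u(T_{K_r}<\infty)\le\frac{H(u,A_r)}{\inf_{v\in K_r}H(v,A_r)}\le c_1h(s,r).
\end{equation}

Now suppose $s/t\notin[\frac14,4]$. Put $(s',t'):=(2s,t/2)$ if $s<t$, and $(s',t'):=(s/2,2t)$ if $s>t$. A path of $X^D$ that starts on $S_s$ and reaches $S_t$ makes its first visits to $S_{s'}$, $S_{t'}$ and $S_t$ in this order. Therefore it does at least one of the following:
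\begin{description}
\item{(a)} it reaches $S_{s'}$ before $K_s$, and then reaches $S_t$;
\item{(b)} it reaches $S_{t'}$, and from the first such time reaches $S_t$ before $K_{t'}$;
\item{(c)} it reaches $K_s$, and then reaches $K_{t'}$.
\end{description}
Apply the strong Markov property at $T_{S_{s'}}$, $T_{S_{t'}}$ and $T_{K_s}$ respectively, using (\ref{e:shallow}) for (a) and (b), and (\ref{e:deep}) for (c). We obtain
$$
\pi(s,t)\le\delta\,\pi(s',t)+\delta\,\pi(s,t')+c_1h(s,t')\le(2\delta\Theta+c_1)\,\lambda\,h(s,t).
$$
Together with the case $s/t\in[\frac14,4]$, this shows that $\Theta\le\frac12\Theta+c_1\lambda$. Hence $\Theta\le2c_1\lambda$. \qed

\section{Two-sided estimates and the 3G theorem}

In this section we turn the crossing estimate into a factorization of $H$, and read off the estimates for $G_D$. For $x,y\in D$ put
$$
r(x,y):=\rho(x)\vee\rho(y)\vee|x-y|.
$$

\begin{prop}\label{p:anc}
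Let $k\ge1$. If $x,y,A\in D$ satisfy $|x-A|\le k\rho(A)$ and $\rho(A)\le k\,r(x,y)$, then
$$
H(x,y)\asymp H(x,A)H(A,y)\qquad\mbox{and}\qquad H(y,x)\asymp H(y,A)H(A,x).
$$
\end{prop}

\pf By Lemma \ref{l:H} (2), only the upper bounds need proof. By Lemma \ref{l:H} (1), we may replace $A$ by any point that is $k'$-close to it, with $k'$ a constant. Put $\alpha:=\eta\rho(x)$, $\beta:=\eta\rho(y)$ and $t:=|x-y|/2$.

If $t<\alpha\vee\beta$, then $|x-y|<\frac16(\rho(x)\vee\rho(y))$, so $r(x,y)\le2\rho(x)$ and $A$ is $2k^2$-close to $x$. We may then take $A=x$, and the claim is trivial.

Suppose $t\ge\alpha\vee\beta$, so that $t\ge\eta\,r(x,y)$. Let $s$ be the point of $[\alpha,t]$ nearest to $\rho(A)$. Since $\alpha\le\rho(x)\le(k+1)\rho(A)$ and $t\ge\eta\rho(A)/k$, we have $s\asymp\rho(A)$. Since also $|A_s(x)-A|\le s+k\rho(A)$, we may take $A=A_s(x)$. Note that $A_\alpha(x)=x$, that $A_\beta(y)=y$, and that $A':=A_t(x)$ is $(4/\kappa)$-close to $A_t(y)$.

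The balls $B(x,t)$ and $B(y,t)$ are disjoint. So a path in $D$ from $x$ to $B_y$ visits in turn
$$
S_\alpha(x),\quad S_s(x),\quad S_t(x),\quad S_t(y),\quad S_\beta(y),
$$
and a path from $y$ to $B_x$ visits these sets in the reverse order. The strong Markov property, Proposition \ref{p:cross} and Lemma \ref{l:H} (1) give
\begin{align*}
H(x,y)&\le\pi_x(\alpha,s)\,\pi_x(s,t)\,\pi_y(t,\beta)\le c\,H(x,A)\,H(A,A')\,H(A',y),\\
H(y,x)&\le\pi_y(\beta,t)\,\pi_x(t,s)\,\pi_x(s,\alpha)\le c\,H(y,A')\,H(A',A)\,H(A,x).
\end{align*}
Lemma \ref{l:H} (2) with $z=A'$ finishes the proof. \qed

Fix any $z_0\in D$ and $C_1>0$, and put
$$
g_1(u):=G_D(u,z_0)\wedge C_1,\qquad g_2(u):=G_D(z_0,u)\wedge C_1 .
$$

\begin{lemma}\label{l:g}
Let $k\ge1$. If $u,A\in D$ and $|u-A|\le k\rho(A)$, then
$$
H(u,A)\asymp\frac{g_1(u)}{g_1(A)}\qquad\mbox{and}\qquad
H(A,u)\asymp\frac{g_2(u)}{g_2(A)}\left(\frac{\rho(u)}{\rho(A)}\right)^{d-2}.
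$$
\end{lemma}

\pf Since $\rho(A)\le R\le(R/\rho(z_0))\,r(u,z_0)$, Proposition \ref{p:anc} applies to $u,z_0,A$. It gives
$$
H(u,A)\asymp\frac{H(u,z_0)}{H(A,z_0)},\qquad H(A,u)\asymp\frac{H(z_0,u)}{H(z_0,A)}.
$$
It remains to check that, for all $v\in D$,
\begin{equation}\label{e:gH}
H(v,z_0)\asymp g_1(v),\qquad H(z_0,v)\asymp\rho(v)^{d-2}g_2(v).
\end{equation}
If $|v-z_0|<\rho(z_0)/2$, then $v$ is $1$-close to $z_0$, and all four quantities are comparable to $1$ by Lemmas \ref{l:GH} and \ref{l:H}. Otherwise $G_D(v,z_0)$ and $G_D(z_0,v)$ are bounded by Theorem \ref{t:known} (1), so they are comparable to $g_1(v)$ and $g_2(v)$. In this case $\rho(v)\vee\rho(z_0)\le3|v-z_0|$, and (\ref{e:gH}) follows from Lemma \ref{l:GH}. \qed

For $k\ge1$ and $x,y\in D$, let
$$
\BB_k(x,y):=\big\{A\in D:\ \rho(A)\ge r(x,y)/k,\ \ |x-A|\vee|y-A|\le k\,r(x,y)\big\}.
$$
The set $\BB(x,y)$ used in \cite{KS3} involves two positive constants $M$ and $\eps_1$. When $r(x,y)<\eps_1$, it consists of the points $A$ with $\rho(A)>r(x,y)/M$ and $|x-A|\vee|y-A|<5r(x,y)$. Otherwise it is $\{z_0\}$. In both cases it lies in $\BB_k(x,y)$ for $k=\max\{5,\,M,\,R/\eps_1,\,R/\rho(z_0)\}$. So the following theorem contains Theorem 2.12 of \cite{KS3}.

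\begin{thm}\label{t:main}
For every $k\ge1$ there is $c>0$ such that, for all $x,y\in D$ and $A\in\BB_k(x,y)$,
$$
c^{-1}\,\frac{g_1(x)g_2(y)}{g_1(A)g_2(A)}\,|x-y|^{2-d}\le G_D(x,y)\le c\,\frac{g_1(x)g_2(y)}{g_1(A)g_2(A)}\,|x-y|^{2-d}.
$$
\end{thm}

\pf All three terms are infinite when $x=y$, so let $x\ne y$. We have $r(x,y)/k\le\rho(A)\le2k\,r(x,y)$ and $|x-A|\vee|y-A|\le k^2\rho(A)$. By Proposition \ref{p:anc} and Lemma \ref{l:g},
$$
H(x,y)\asymp H(x,A)H(A,y)\asymp\frac{g_1(x)g_2(y)}{g_1(A)g_2(A)}\left(\frac{\rho(y)}{\rho(A)}\right)^{d-2}.
$$
Since $\rho(x)\le\rho(y)+|x-y|$, we have $\rho(A)\asymp r(x,y)\asymp|x-y|\vee\rho(y)$. Hence
$$
\frac{\rho(y)}{\rho(A)}\asymp\frac{\rho(y)}{|x-y|\vee\rho(y)}=\frac{|x-y|\wedge\rho(y)}{|x-y|},
$$
and the theorem follows from Lemma \ref{l:GH}. \qed

We end with the 3G theorem (Theorem 2.17 in \cite{KS3}). The deduction is the usual one \cite{Bo,H,KS3}, except that the Carleson-type bound (\ref{e:carl}) now comes directly from Lemma \ref{l:g}.

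\begin{thm}\label{t:3G}
For distinct $x,y,z\in D$,
$$
\frac{G_D(x,y)\,G_D(y,z)}{G_D(x,z)}\le c\left(\frac{|x-z|}{|x-y|\,|y-z|}\right)^{d-2}.
$$
\end{thm}

\pf For each $k\ge1$, Lemma \ref{l:g} implies
\begin{equation}\label{e:carl}
g_i(u)\le c\,g_i(A)\qquad\mbox{if }|u-A|\le k\rho(A),\quad i=1,2.
\end{equation}
Indeed, if $i=1$ or $|u-A|<\rho(A)/2$, it suffices to use $H\le1$. In the remaining case, Lemma \ref{l:GH} and Theorem \ref{t:known} (1) give $\rho(u)^{2-d}H(A,u)\le c_1G_D(A,u)\le c_2\rho(A)^{2-d}$.

Put $A_{u,v}:=A_{r(u,v)}(u)\in\BB_{2/\kappa}(u,v)$. By Theorem \ref{t:main}, it is enough to show that
$$
g_i(y)\,g_i(A_{x,z})\le c\,g_i(A_{x,y})\,g_i(A_{y,z}),\qquad i=1,2.
$$
Let $r:=r(x,y)\vee r(y,z)$. Of the two points $A_{x,y}$ and $A_{y,z}$, let $A'$ be one whose pair attains this maximum, and let $A$ be the other. As $r(x,z)\le2r$,
$$
|A_{x,z}-A'|\le|A_{x,z}-x|+|x-y|+|y-A'|\le5r\le(5/\kappa)\rho(A').
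$$
Also $|y-A|\le(2/\kappa)\rho(A)$. So (\ref{e:carl}) gives $g_i(A_{x,z})\le c\,g_i(A')$ and $g_i(y)\le c\,g_i(A)$. \qed

\begin{remark}
{\rm The Lipschitz assumption was used only through (D1) and (D2). Theorems \ref{t:main} and \ref{t:3G} therefore hold, with the same proofs, in every bounded domain with these two properties, and in particular in every bounded uniform domain.}
\end{remark}

\end{document}
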